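# Critical values of certain $L$-series of arbitrary rank in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pellarin's formula expresses the value at $1$ of an $L$-series over $\mathbb F_q[\theta]$ as a period. We extend it to the Euler product attached to an invertible matrix of rational functions on a curve, with any number of poles, of any order, and any number of places at infinity. Every critical value is a rational multiple of a determinant of periods, and the multiplier is an explicit finite determinant. We give closed forms for non-commuting variables and for several denominators. In rank one over $\mathbb F_q[\theta]$ we prove a converse, which lists all the non-zero values at algebraic points that admit a product formula.

## 1. Introduction, results

Throughout, $\mathbb F_q$ is a finite field of characteristic $p$, $A=\mathbb F_q[\theta]$, $K=\mathbb F_q(\theta)$, and $A^+$ is the set of monic elements of $A$. We write $\mathbb C_\infty$ for the completed algebraic closure of $\mathbb F_q((1/\theta))$, and $K^{\rm alg}$, $K^{\rm sep}$ for the algebraic and separable closures of $K$ in it. Carlitz's period and the Anderson–Thakur function are
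$$\widetilde\pi=\theta(-\theta)^{\frac1{q-1}}\prod_{n\ge1}(1-\theta^{1-q^n})^{-1},\qquad s_{\rm Car}(t)=(-\theta)^{\frac1{q-1}}\prod_{n\ge0}(1-t\theta^{-q^n})^{-1}.$$
For the series $L(\chi_t,\alpha)=\sum_{a\in A^+}a(t)a^{-\alpha}$, Pellarin [Pel] proved that
$$L(\chi_t,1)=\frac{\widetilde\pi}{(\theta-t)s_{\rm Car}(t)}=\prod_{n\ge1}\frac{\theta^{q^n}-t}{\theta^{q^n}-\theta},\tag{1}$$
$$L(\chi_t,\alpha)\in\mathbb F_q(t,\theta)\,\frac{\widetilde\pi^\alpha}{s_{\rm Car}(t)}\qquad(\alpha>0,\ \alpha\equiv1\bmod q-1).\tag{2}$$

The rational factor in (2) was computed by Perkins [Per], and Anglès and Pellarin [AP] allowed several variables in the numerator. Other curves were treated in [ANT1], [GP] and [F1]. Most recently, Hu, Yau and Yu [HYY] covered every curve, an infinite place of any degree, higher weights and any number of variables. In all these results the variables commute, there is one point in the denominator, and there is one place at infinity. We remove these three restrictions. Our subject is Euler products; we do not treat the lattice sums that are also studied in [F1], [F2] and [HYY].

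Let $x$ be an indeterminate, $\sigma$ the $\mathbb C_\infty$-linear operator $g(x)\mapsto g(x^q)$, and $\mathbb D$ the disc $|x|\le1$. Let $k$ be a subfield of $\mathbb C_\infty$ containing $\mathbb F_q$. A *system* of rank $r$ over $k$ is a matrix $\Phi\in\mathbf{GL}_r(k(x))$ with no pole in $\mathbb D$. We put $\Phi_n(x)=\Phi(x)\Phi(x^q)\cdots\Phi(x^{q^{n-1}})$ and
$$L(\Phi,z)=\prod_{\mathfrak p}\det\big(1-z^{\deg\mathfrak p}\,\Phi_{\deg\mathfrak p}(\xi_{\mathfrak p})\big)^{-1},$$
where $\mathfrak p$ runs over the primes of $A$ and $\xi_{\mathfrak p}$ is a root of $\mathfrak p$. This is an entire function of $z$ (see §2.3, and compare [TW]). For $f=\prod_i(t_i-x)\prod_j(\theta_j-x)^{-\alpha_j}$ we obtain, summing degree by degree, the multivariable series proposed in [Pel]:
$$L(f,1)=\sum_{a\in A^+}\frac{a(t_1)\cdots a(t_s)}{a(\theta_1)^{\alpha_1}\cdots a(\theta_n)^{\alpha_n}}.\tag{3}$$

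We begin with two closed formulas, each of which contains (1). In the first, $t$ and $\theta$ become matrices that need not commute.

**Theorem 1.** *Let $\boldsymbol\theta=\mathrm{diag}(\theta_1,\dots,\theta_r)$, with $|\theta_i|>1$ and $\theta_i^{q^n}\ne\theta_j$ for all $i,j$ and $n\ge1$. Let $\boldsymbol t$ be any $r\times r$ matrix over $\mathbb C_\infty$. Put $\Phi=(x-\boldsymbol t)(x-\boldsymbol\theta)^{-1}$ and $(\Pi_{ij}(x))=\Phi(x^q)\Phi(x^{q^2})\cdots$. Then*
$$L(\Phi,1)=\det\big(\Pi_{ij}(\theta_i)\big)_{1\le i,j\le r}.$$

In the second formula, $n$ places play the role of infinity.

**Theorem 2.** *Let $v_2,\dots,v_n\in\mathbb F_q$ be distinct. Let $|\theta_1|>1$ and $0<|\theta_j-v_j|<1$ for $j\ge2$. Suppose that $f=\prod_{j=1}^n\frac{x-t_j}{x-\theta_j}$ takes the value $1$ at $v_2,\dots,v_n$, and put $c=\sum_j(\theta_j-t_j)$. Then, summing degree by degree,*
$$\sum_{\substack{a\in A^+\\ a(v_2)\cdots a(v_n)\ne0}}\frac{a(t_1)\cdots a(t_n)}{a(\theta_1)\cdots a(\theta_n)}=\prod_{j\ge2}\frac{c}{\theta_1-\theta_j}\prod_{2\le i<j}\frac{v_i-v_j}{\theta_i-\theta_j}\;\prod_{j=1}^n\prod_{l\ge1}f(\theta_j^{q^l}).$$

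*Periods and critical values.* A *solution* of a system $\Phi$ is a column $y\in k((1/x))^r$ with $y=\Phi\,\sigma y$. It continues meromorphically to $|x|>1$. Let $\mathcal Y$ be the $k$-space of solutions, modulo those which are rational with no pole in $\mathbb D$, and let $d=d(\Phi)\le r$ be its dimension.

An *orbit* is a set $\{a^{q^n}:n\in\mathbb Z\}$ with $a\in\mathbb C_\infty$, $|a|>1$. A point is *singular* if it is a pole of $\Phi$ or of $\Phi^{-1}$. In each orbit containing a pole of $\Phi$, choose a base point $a$ such that no $a^{q^{-n}}$ with $n>0$ is singular. We assume that the base points lie in $k$, which is true after a finite extension. Writing $\mathrm{pp}_a$ for the principal part at $a$, we set
$$\mathfrak t_a=\{\mathrm{pp}_a(\Phi_nw):w\in k^r\}\quad(n\text{ large}),\qquad\mathfrak t=\bigoplus_a\mathfrak t_a,\qquad\rho=\rho(\Phi)=\dim_k\mathfrak t.$$
By Lemma 7 below these spaces are well defined, and so is the *period map*
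$$\mathrm{per}:\mathcal Y\to\mathbb C_\infty\otimes_k\mathfrak t,\qquad y\mapsto(\mathrm{pp}_ay)_a.$$
We call $\Phi$ *critical* if $d=\rho$. Determinants are taken in bases over $k$. Our main result is an analogue of Deligne's conjecture [Del].

**Theorem 3.** *For every critical system $\Phi$ over $k$,*
$$L(\Phi,1)=\lambda\det(\mathrm{per})\qquad\text{with }\lambda\in k.$$
*More generally, if $d\ge\rho$, then $(1-z)^{\rho-d}L(\Phi,z)$ is entire, and its value at $z=1$ is $\lambda\det(\mathrm{per}\,y_1,\dots,\mathrm{per}\,y_\rho)$ for some $\lambda\in k$ and $y_1,\dots,y_\rho\in\mathcal Y$.*

The factor $\lambda$ is read off from the finite determinant (12). Proposition 14 gives the formula which replaces this one when $d<\rho$.

To recover (2), take $f=(t-x)(\theta-x)^{-\alpha}$ with $|t|\le1$, and $k=\mathbb F_q(t,\theta)$. Here $\rho=1$. If $\alpha\equiv1\bmod q-1$, then $\mathcal Y$ is spanned by
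$$x^{\frac{\alpha-1}{q-1}}\prod_{n\ge0}(1-tx^{-q^n})(1-\theta x^{-q^n})^{-\alpha},$$
whose leading coefficient at $\theta$ lies in $k^\times\widetilde\pi^\alpha/s_{\rm Car}(t)$.

Now let $X$ be a smooth projective geometrically connected curve over $\mathbb F_q$, and $S$ a finite non-empty set of closed points. Let $D_S$ be the set of points of $X(\mathbb C_\infty)$ reducing into $S$, and let $k$ be algebraically closed. A system on $(X,S)$ is a matrix $\Phi\in\mathbf{GL}_r(k(X))$ with all its poles in $D_S$. The definitions carry over, with the Frobenius of $X$ in place of $x\mapsto x^q$:

- the Euler product runs over the closed points outside $S$;
- orbits are taken in $D_S\setminus S$;
- solutions are taken in the product of the completions of $k(X)$ above $S$, modulo the rational solutions with all their poles in $D_S$.

**Corollary 4.** *Theorem 3 holds for all systems on $(X,S)$.*

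*Which values are products?* Let $\mathcal P$ be the algebraic closure in $\mathbb C_\infty$ of the field generated over $K$ by all the products
$$\prod_{n\ge0}g(a^{Q^n}).\tag{4}$$
Here $Q>1$ is a power of $q$, $g\in K^{\rm alg}(x)$ satisfies $g(\infty)=1$, $a\in K^{\rm alg}$ satisfies $|a|>1$, and no factor is $0$ or $\infty$. The field $\mathcal P$ contains $\widetilde\pi$ and the finite values of $s_{\rm Car}$ at algebraic points. If $\rho(f)=0$, then $L(f,1)$ is algebraic for $f$ defined over $K^{\rm alg}$. In all other cases we have the following classification.

**Theorem 5.** *Let $f$ be a system of rank one over $K^{\rm alg}$, with $\rho(f)\ge1$ and $L(f,1)\ne0$. Then $L(f,1)\in\mathcal P$ if and only if*
$$f=\frac{\sigma G}{G}\prod_{i=0}^{m-1}f_*\big(\wp(x)^{q_0^i}\big),\tag{5}$$
*where:*

- *$q=q_0^m$, with $m\ge1$ a power of $p$;*
- *$\wp$ is a composite of polynomials of degree one over $\mathbb F_q$ and of copies of $x^p-x$;*
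- *$G\in K^{\rm alg}(x)^\times$ has no pole in $\mathbb D$;*
- *$f_*$ is a system of rank one over $K^{\rm alg}$, relative to $\mathbb F_{q_0}$, with $d(f_*)=\rho(f_*)=1$.*

*In this case $d(f)=1$, $\rho(f)=m\deg\wp$, and $L(f,1)$ is an algebraic multiple of $L(f_*,1)^{\rho(f)}$.*

So in rank one over $A$, the only product formulas are those of the type (2) and their powers of exponent $p,p^2,\dots$.

**Corollary 6.** *In (3), let the $t_i$ be algebraic with $|t_i|\le1$, let $\theta_1,\dots,\theta_n$ be algebraic and lie in $n\ge1$ distinct orbits, and let all $\alpha_j\ge1$. Suppose that $n\notin\{p,p^2,\dots\}$. Then the sum belongs to $\mathcal P$ if and only if $n=1$ and $\alpha_1\equiv s\bmod q-1$.*

For Carlitz's zeta values, the transcendence over $K(\widetilde\pi)$ contained in this statement is due to Chang and Yu [CY].

*Methods.* We start from the trace formula of Dwork and Anderson [An]. The reduction of a transfer operator with rational weight to a finite determinant, by following the orbits of the poles, comes from complex dynamics [LSY]. Our reduction to simple poles is a matrix form of the familiar device $a^{-\alpha}=a^{q^N-\alpha}/a^{q^N}$. Proposition 14 is a relative of the class formulas of [La], [Ta], [APT], [Mo] and [CGL], and of the determinants of logarithms in [ANT2] and [GG].

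Theorem 5 uses Mahler's method in the manner of Denis [Den], through a theorem of Fernandes [Fe]. That extensions of degree $p$ produce $p$-th powers of zeta functions is an old observation; see [Go, Chapter 8]. We do not prove a converse in higher rank or on other curves.

## 2. Systems and their determinants

The degree of a matrix of rational functions, or of Laurent series in $1/x$, is the largest exponent of $x$ in its expansion at infinity.

### 2.1. Solutions and reduced systems

Let $M\ge1$ satisfy $(q-1)M\ge\deg\Phi$. On the columns of degree $<-M$, the operator $\Phi\sigma$ lowers the degree strictly. So $1-\Phi\sigma$ is a bijection of this space.

**Lemma 7.** *If $y\in k((1/x))^r$ and $y-\Phi\sigma y$ is rational, then $y$ converges for large $|x|$ and continues meromorphically to $|x|>1$. The spaces $\mathfrak t_a$ and the period map are well defined. Up to isomorphism over $k$, they do not depend on the base points.*

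*Proof.* Subtracting a truncation, we may assume that $\deg y<-M$. Then $y=\sum_n\Phi_n\sigma^nh$, with $h$ rational of degree $<-M$. For large $|x|$, the $n$-th term is bounded by $C^{n+1}|x|^{-q^n}$ with $C$ constant. This gives convergence, and the equation gives the continuation.

The orders of the poles of $\Phi_n^{\pm1}$ at $a$ are bounded independently of $n$. If $g$ is regular at $a^{q^n}$, then $\sigma^ng\equiv g(a^{q^n})$ modulo $(x-a)^{q^n}$. Hence, for large $n$,
$$\mathrm{pp}_a(\Phi_n\sigma^ng)=\mathrm{pp}_a\big(\Phi_n\,g(a^{q^n})\big).\tag{6}$$
Taking $g=\Phi w$ shows that $\mathfrak t_a$ is independent of $n$. Taking for $g$ a solution $y$ shows that $\mathrm{pp}_ay\in\mathbb C_\infty\otimes\mathfrak t_a$. A solution with a pole at $a$ has a pole at every $a^{q^{-n}}$, $n\ge0$, so it is not rational. Finally, $\Phi\sigma$ induces an isomorphism $\mathfrak t_a\to\mathfrak t_{a^{1/q}}$ which respects the principal parts of solutions. ∎

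**Definition 8.** A system is *reduced* if
$$\Phi=P+\sum_{j=1}^{\rho}\frac{b_jc_j}{x-\theta_j},\tag{7}$$
where $P$ is a polynomial matrix, the $b_j$ are constant columns, the $c_j$ are constant rows, all data are over $k$, and no $\theta_j^{q^n}$ with $n\ge1$ is singular. The $\theta_j$ may be repeated. We require the $b_j$ attached to a given pole to be linearly independent, and likewise the $c_j$.

If $G\in\mathbf{GL}_r(k(x))$ and $G^{-1}$ have no pole in $\mathbb D$, then $\Phi'=G\Phi(\sigma G)^{-1}$ has the same Euler factors as $\Phi$. Its solutions are the $Gy$, with $y$ a solution of $\Phi$.

**Lemma 9.** *One can choose $G$ so that $\Phi'$ is reduced, with $\rho(\Phi)$ terms in (7). In a suitable basis of $\mathfrak t$, the coordinates of $\mathrm{per}\,y$ are then the numbers $c_j\,(Gy)(\theta_j^q)$.*

*Proof.* For a base point $a$, put $a_n=a^{q^n}$, and let $\mathcal O_n\subset k(x)$ be the local ring at $a_n$. Choose $N$ so that no $a_n$ with $n\ge N$ is singular, and so that $\Phi_N^{\pm1}$ have poles of order $<q^N$ at $a$. Consider the $\mathcal O_n$-lattices
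$$\Lambda_n=\{g\in k(x)^r:\Phi_n\sigma^ng\text{ is regular at }a\},\qquad0\le n\le N.$$
We have $\Lambda_0=\mathcal O_0^r$ and $\Phi\sigma\Lambda_{n+1}\subset\Lambda_n$. The order of $\sigma^Ng$ at $a$ is a multiple of $q^N$, so $\Lambda_N\subset\mathcal O_N^r$. By (6), $\Lambda_N$ is defined in $\mathcal O_N^r$ by the condition $\mathrm{pp}_a(\Phi_Ng(a_N))=0$.

Since $k[x]$ is principal, there is $G$ such that $G\Lambda_n=\mathcal O_n^r$ for all base points and all $0\le n\le N$, with $G^{\pm1}$ regular at every other finite point. The inclusions above show that the only possible finite poles of $\Phi'$ are the points $a_N$. No later point of these orbits is singular.

At $a_N$, the matrix $G$ has at most a simple pole. Its residue has the same kernel as $w\mapsto\mathrm{pp}_a(\Phi_Nw)$, so its image is identified with $\mathfrak t_a$. Near $a_N$, the matrix $\Phi'$ is $G$ times an invertible matrix, and its residue has the same image. Write this residue as $\sum b_jc_j$, where the $b_j$ form a basis of the image. Under our identification, $\mathrm{pp}_ay$ corresponds to
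$$\mathrm{res}_{a_N}(Gy)=\mathrm{res}_{a_N}\big(\Phi'\sigma(Gy)\big)=\sum b_j\,c_j\,(Gy)(a_N^q).\qquad∎$$

### 2.2. The Cartier operator

On rational functions and on Laurent series, define $\kappa\big(\sum_{0\le i<q}x^i\sigma g_i\big)=g_{q-1}$. Then
$$\kappa(g\,\sigma h)=\kappa(g)h,\qquad\kappa\frac1{x-a}=\frac1{x-a^q},\qquad\deg\kappa g+1\le\frac{\deg g+1}{q}.\tag{8}$$
On rows we put $T_\Phi w=\kappa(w\Phi)$.

**Lemma 10** (Dwork, Anderson). *Let $\Psi$ be a square polynomial matrix. Let $V$ be a finite-dimensional $T_\Psi$-stable space of polynomial rows, into which every polynomial row is mapped by some power of $T_\Psi$. Then $L(\Psi,z)=\det(1-zT_\Psi|V)$.*

*Proof.* The determinant does not depend on $V$. So we may take the rows of degree $<M$, with $M$ large. Replace the coefficients of $\Psi$ by indeterminates over the Witt ring of $\mathbb F_q^{\rm alg}$, and the $\xi_{\mathfrak p}$ by their Teichmüller lifts.

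We have $T_\Psi^nw=\kappa^n(w\Psi_n)$. Thus $\mathrm{tr}\,T_\Psi^n$ is the sum of the coefficients of the monomials $x^{i(q^n-1)}$, $i\ge1$, in $\mathrm{tr}\,\Psi_n$. Therefore
$$\sum_{\xi^{q^n}=\xi}\mathrm{tr}\,\Psi_n(\xi)=(q^n-1)\,\mathrm{tr}\,T_\Psi^n+q^n\,\mathrm{tr}\big(\Psi(0)^n\big).$$
Multiply by $z^n/n$, sum and exponentiate. The lifted Euler product equals
$$\det(1-zT_\Psi)\det(1-qzT_\Psi)^{-1}\det(1-qz\Psi(0))^{-1},$$
and it remains to reduce modulo $p$. ∎

For the rest of this section, $\Phi$ is reduced, $T=T_\Phi$, and $(q-1)M\ge\deg\Phi+\rho$. Let $V$ be the space of polynomial rows of degree $<M$ over $\mathbb C_\infty$. For $n\ge1$, put $\gamma_{j,n}=c_j\Phi_{n-1}(\theta_j^q)$ and choose
$$\epsilon_{j,n}\in\frac{\gamma_{j,n}}{x-\theta_j^{q^n}}+V.$$
By Definition 8, these rows are linearly independent modulo $V$. Let $W_N$ be spanned by $V$ and the $\epsilon_{j,n}$ with $n\le N$, and put $W=W_1$.

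Let $g$ be a polynomial of degree $\le\rho$. Partial fractions and (8) give $T(gV)\subset W$ and
$$T(g\epsilon_{j,n})=g(\theta_j^{q^n})\,\epsilon_{j,n+1}+w_{j,n}(g),\qquad w_{j,n}(g)\in W,$$
with $w_{j,n}(g)$ linear in $g$. Write $w_{j,n}=w_{j,n}(1)$. Define $T_z:W\to W[[z]]$ by
$$T_z|_V=T,\qquad T_z\epsilon_{j,1}=\sum_{n\ge1}z^{n-1}w_{j,n}.$$

**Proposition 11.** *In $\mathbb C_\infty[[z]]$ we have $L(\Phi,z)=\det(1-zT_z|W)$.*

*Proof.* Take $g=\prod_j(1-x/\theta_j^{q^N})$. The $\mathbb C_\infty[x]$-module $\mathbb C_\infty[x]^r+W_N$ is stable under $T_{g\Phi}$. It has the form $\mathbb C_\infty[x]^rB$, where $B^{\pm1}$ have no pole in $\mathbb D$. In this basis $T_{g\Phi}$ becomes $T_\Psi$, with $\Psi=gB\Phi(\sigma B)^{-1}$. As $T_\Psi$ preserves polynomial rows, $\Psi$ is polynomial.

The elements of degree $<M$ of our module form $W_N$. By (8), this subspace satisfies the hypothesis of Lemma 10. Hence
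$$L(g\Phi,z)=\det(1-zT_{g\Phi}|W_N).$$
Put $g_{j,n}=g(\theta_j^q)\cdots g(\theta_j^{q^{n-1}})$. In the source of $1-zT_{g\Phi}$, replace the basis vector $\epsilon_{j,1}$ by $\sum_{n\le N}z^{n-1}g_{j,n}\epsilon_{j,n}$. The image of the new vector is
$$\epsilon_{j,1}-\sum_{n\le N}z^ng_{j,n}w_{j,n}(g)\in W[z].$$
The matrix is now block triangular, and the block of the $\epsilon_{j,n}$ with $n\ge2$ is unipotent. We are left with a determinant on $W$. As $N\to\infty$ we have $g\to1$, and we pass to the limit in the coefficient of each power of $z$. ∎

**Corollary 12.** *Let $\Phi=1+\sum_jb_jc_j/(x-\theta_j)$, with arbitrary columns $b_j$ and rows $c_j$. Assume only that $\theta_j\notin\mathbb F_q^{\rm alg}$ and $\theta_i^{q^n}\ne\theta_j$ for all $i,j$ and $n\ge1$. Then the formal Euler product satisfies*
$$L(\Phi,z)=\det\Big(\delta_{ij}+\sum_{n\ge1}z^n\,\frac{c_i\Phi_{n-1}(\theta_i^q)\,b_j}{\theta_i^{q^n}-\theta_j}\Big)_{i,j}.$$

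*Proof.* The coefficients on both sides are rational functions of the parameters over $\mathbb F_q$, regular under our assumptions. So we may take the parameters algebraically independent, with $|\theta_j|>1$. Then $\Phi$ is reduced. Choosing $\epsilon_{j,n}=\gamma_{j,n}/(x-\theta_j^{q^n})$, we find
$$w_{i,n}=\sum_j\frac{\gamma_{i,n}b_j}{\theta_j-\theta_i^{q^n}}\,\epsilon_{j,1}.$$
On the quotient of $W$ by the span of the $\epsilon_{j,1}$, the operator lowers degrees, so it is nilpotent. ∎

### 2.3. The value at one

From now on we choose
$$\epsilon_{j,n}=\gamma_{j,n}\frac{(x/a)^M}{x-a},\qquad a=\theta_j^{q^n}.$$
For a constant $C$ we have $|\gamma_{j,n}|\le C^n|a|^M$. So the sup norm of $\epsilon_{j,n}$ on $\mathbb D$ is at most $C^n|\theta_j|^{-q^n}$. Since $\kappa$ does not increase this norm, the $w_{j,n}$ satisfy a bound of the same form. Hence $T_z$ and $L(\Phi,z)$ are entire.

For a column $y$ and a row $w$ of Laurent series in $1/x$, let $\ell_y(w)$ be the coefficient of $1/x$ in $wy$. Then $\ell_y(Tw)=\ell_{\Phi\sigma y}(w)$. Put
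$$\mathcal U=\{y\in k((1/x))^r:y-\Phi\sigma y\in k[x]^r\}.$$
The elements of $\mathcal U$ are regular at the points $\theta_j^{q^n}$, $n\ge1$.

**Lemma 13.** *For $y\in\mathcal U$, the form $\ell_y$ vanishes on $(1-T)V$, and*
$$\ell_y\big((1-T_1)\epsilon_{j,1}\big)=c_j\,y(\theta_j^q).$$
*Every $k$-rational linear form on $W$ which vanishes on $(1-T)V$ is such an $\ell_y$. If $y$ is a solution and $\ell_y$ vanishes on $W$, then $y$ is polynomial.*

*Proof.* Let $h=y-\Phi\sigma y$. For $v\in V$ we have $\ell_y(v-Tv)=\ell_h(v)=0$. Next,
$$\ell_y(w_{j,n})=\ell_y(\epsilon_{j,n})-\ell_h(\epsilon_{j,n})-\ell_y(\epsilon_{j,n+1}),$$
so that
$$\ell_y\Big(\epsilon_{j,1}-\sum_{n<N}w_{j,n}\Big)=\sum_{n<N}\ell_h(\epsilon_{j,n})+\ell_y(\epsilon_{j,N}).$$
Here $\ell_h(\epsilon_{j,n})=\gamma_{j,n}h(\theta_j^{q^n})$. Also $\ell_y(\epsilon_{j,N})=\gamma_{j,N}\,\overline y(\theta_j^{q^N})$, where $\overline y$ is $y$ without its terms of degree $<-M$. Replacing $\overline y$ by $y$ makes an error $O(C^N|\theta_j|^{-q^N})$. After this replacement the right-hand side is exactly $c_jy(\theta_j^q)$, by iteration of $y=h+\Phi\sigma y$. Letting $N\to\infty$ gives the formula.

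The pairing is non-degenerate, so every $k$-rational form on $W$ is $\ell_y$ for some $y\in k((1/x))^r$. If it kills $(1-T)V$, then $y-\Phi\sigma y$ is a polynomial plus a column of degree $<-M$. We remove the latter by adding to $y$ a column of degree $<-M$. This does not change $\ell_y$ on $W$.

Finally, let $y$ be a solution with $\ell_y(W)=0$. Vanishing on $V$ gives $y=y'+y''$, with $y'$ polynomial and $\deg y''<-M$. Vanishing at $\epsilon_{j,1}$ gives $c_jy'(\theta_j^q)=0$, so $\Phi\sigma y'$ is polynomial. Then $(1-\Phi\sigma)y''$ is a polynomial of negative degree, and $y''=0$. ∎

**Proposition 14.** *For every reduced system there are $y_1,\dots,y_\rho\in\mathcal U$ and $\lambda\in k$ such that*
$$L(\Phi,1)=\lambda\det\big(c_j\,y_i(\theta_j^q)\big)_{i,j}.$$

*Proof.* Since $\dim W/V=\rho$, Lemma 13 provides $y_1,\dots,y_\rho\in\mathcal U$ such that the $\ell_{y_i}$ are independent on $W$. Complete them to a $k$-rational basis of the dual of $W$. By the same lemma, the matrix of $1-T_1$ is block triangular. One diagonal block is $(c_jy_i(\theta_j^q))$, and the other has its entries in $k$. ∎

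## 3. Algebraic relations in rank one

This section is needed only for Theorem 5. Here $k=K^{\rm alg}$, and $f$ is a reduced system of rank one as provided by Lemma 9, with poles $\theta_1,\dots,\theta_\rho$ and $\rho=\rho(f)\ge1$.

### 3.1. Weights and charts

The group $\mathcal G=\mathrm{Aut}(k/\mathbb F_q)$ is transitive on $k\setminus\mathbb F_q^{\rm alg}$. Its subgroup $\mathcal G_\infty$ of continuous automorphisms is transitive on the $a\in k$ with $|a|>1$, because the extensions of a place are conjugate. An element of $\mathcal G_\infty$ raises absolute values to a fixed positive power.

For $a\in k\setminus\mathbb F_q^{\rm alg}$, the separable closure of $\mathbb F_q(a)$ is $(K^{\rm sep})^{\iota(a)}$ for a unique $\iota(a)\in p^{\mathbb Z}$. For $g\in\mathcal G$, the ratio $\iota(g)=\iota(ga)/\iota(a)$ does not depend on $a$. We define the *weight*
$$\nu(a)=\iota(a)\sum_{n\in\mathbb Z}q^n\,\mathrm{ord}_{a^{q^n}}f.$$
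It satisfies $\nu(a^q)=\nu(a)$ and takes finitely many values. It does not change when $f$ is multiplied by $G/\sigma G$. At a base point, $\mathfrak t_a\ne0$ if and only if $\nu(a)<0$. Thus
$$\mathcal Z=\{a:\nu(a)<0\}$$
is the union of the orbits of $\theta_1,\dots,\theta_\rho$.

A *chart* is a finitely generated field $E\subset k$ containing $\mathbb F_Q$, $Q=q^s$, together with $\varpi\in E$ such that the completion of $E$ is $\mathbb F_Q((\varpi))$. Every finite subset of $k$ lies in a chart, with $s$ as divisible as we please. Write each $a\in E$ as $\hat a(\varpi)$, with $\hat a\in\mathbb F_Q((u))$. Let $\phi$ be the substitution $u\mapsto u^Q$ on $k((u))$, so that $\phi\hat a=\hat a^Q$. We use the following objects:

- the field $\mathcal F$ generated by $k$ and the $\hat a$, which is the fraction field of $k\otimes_{\mathbb F_Q}E$;
- the field $\mathcal M\subset k((u))$ of series which continue meromorphically to $|u|<1$;
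- the group $\Gamma=\{P\in\mathcal M^\times:\phi P/P\in\mathcal F\}$ and the field $\mathcal E=\mathcal F(\Gamma)$.

The field $\mathcal F$ is finite over $k(u)$, and $\phi\mathcal F\subset\mathcal F^p$. A non-zero element of $\mathcal M$ which is algebraic over $k(u)$ has finitely many zeros and poles.

For $a\in E$ with $|a|>1$, put $F_a=f_s(\hat a)$. If $y\in\mathcal U$, then $Y=y(\hat a)$ lies in $\mathcal M$ and satisfies
$$Y=F_a\,\phi Y+H,\qquad H\in\mathcal F.\tag{9}$$

**Lemma 15.** *If $F_a^{p^i}/F_b^{p^j}=c/\phi c$ with $c\in\mathcal F^\times$, then $i=j$, and $\nu(ga)=\nu(gb)$ for all $g\in\mathcal G$.*

*Proof.* Composing $g$ with a power of the $q$-th power map, we may assume that it fixes $\mathbb F_Q$ pointwise. For $n\in\mathbb Z$, the embedding $e\mapsto(ge)^{Q^n}$ of $E$ in $k$ defines a place $\mathrm{ord}_n$ of $\mathcal F/k$. Put $o(c)=\sum_nQ^n\mathrm{ord}_nc$. Since $\mathrm{ord}_n\phi c=Q\,\mathrm{ord}_{n+1}c$, we have $o(\phi c)=o(c)$.

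These places are not defined over $\mathbb F_q^{\rm alg}$. So the ramification index of the function $\hat a$ at each of them is its degree of inseparability, $\iota(a)/\iota(\varpi)$. It follows that $o(F_a)=\nu(ga)/\iota(g\varpi)$. Hence $p^i\nu(ga)=p^j\nu(gb)$ for all $g$. Taking the minimum over $g$ gives $p^i\min\nu=p^j\min\nu$, and $\min\nu<0$. ∎

### 3.2. Relations between functions

The first step of the next proof follows the argument used in [Den].

**Lemma 16.** *Let $Y_1,\dots,Y_n$ be functions as in (9), with $Y_i=F_i\phi Y_i+H_i$. Suppose that they form a minimal algebraically dependent family over $\mathcal E$. Then*
$$\sum_ic_iY_i=R+P,$$
*where $c_i\in\mathcal F^\times$, $c_1=1$, $c_iF_i=F_1\phi c_i$, $R\in\mathcal F$, and $P=F_1\phi P$.*

*Proof.* The ideal of relations has a generator $\mathcal R(Z_1,\dots,Z_n)$. Normalise it so that a monomial $Z^\mu$ of maximal total degree has coefficient $1$. Let $\mathcal R^\phi$ be obtained by applying $\phi$ to the coefficients. Then $\mathcal R^\phi((Z-H)/F)$ is a relation of the same degree, so it equals $F^{-\mu}\mathcal R$.

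For every divided derivative $\partial^\eta$, the element $D=(\partial^\eta\mathcal R)(Y)$ therefore satisfies $D=F^{\mu-\eta}\phi D$. In particular $D\in\mathcal E$. If $\eta\ne0$, then $\partial^\eta\mathcal R-D$ is a relation of smaller degree, so it is zero. Thus $\mathcal R-\mathcal R(0)$ is additive. Writing $\mathcal R=\sum c_{il}Z_i^{p^l}-c_0$, we obtain
$$c_{il}F_i^{p^l}=F^\mu\phi c_{il},\qquad c_0=F^\mu\phi c_0+\sum c_{il}H_i^{p^l}.\tag{10}$$

Elements of $\Gamma$ in distinct classes modulo $\mathcal F^\times$ are linearly independent over $\mathcal F$. Indeed, applying $\phi$ to a shortest relation shows that the ratios of its terms are $\phi$-invariant, hence in $k$.

The coefficients of $\mathcal R$ lie in $\mathcal F(\Gamma')$ for a subgroup $\Gamma'\supset\mathcal F^\times$ of $\Gamma$ which contains the non-zero $c_{il}$ and is finitely generated modulo $\mathcal F^\times$. By linear independence, this field is $\mathcal F'(P_1,\dots,P_e)$, where $\mathcal F'$ is the direct sum of the lines $\mathcal FP$ over the torsion classes, and $P_1,\dots,P_e\in\Gamma$ are algebraically independent over $\mathcal F'$. Expand in iterated Laurent series in the $P_i$, take the constant term, and then take its component in $\mathcal F$. This is an $\mathcal F$-linear projection onto $\mathcal F$. It commutes with $\phi$ and kills $\Gamma'\setminus\mathcal F$.

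Apply the projection to the second equation in (10). The coefficient of $Z^\mu$ survives. By Lemma 15, all the surviving $c_{il}$ have the same $l$, and $F^\mu=F_{i_0}^{p^l}$ for some $i_0$. Since $\phi\mathcal F\subset\mathcal F^p$, the projected equations show inductively that these coefficients and the projection of $c_0$ are $p^l$-th powers in $\mathcal F$.

Let $c_i$ and $R$ be their roots, with $c_i=0$ for the other indices. Then $P=\sum c_iY_i-R$ satisfies $P=F_{i_0}\phi P$, so $P\in\mathcal E$. By minimality no $c_i$ is zero, and we divide by $c_1$. ∎

### 3.3. Relations between values

We use the following theorem of Fernandes [Fe].

> *Let $Y$ be a vector of convergent power series in $u$ over a finite extension $K'$ of $K$, with $Y(u^Q)=B(u)Y(u)$ and $B\in\mathbf{GL}_n(K'(u))$. Let $\varpi\in k$ with $0<|\varpi|<1$, and suppose that no $\varpi^{Q^l}$, $l\ge0$, is a pole of $B^{\pm1}$. Then $\mathrm{trdeg}_k\,k(Y(\varpi))=\mathrm{trdeg}_{k(u)}\,k(u,Y)$.*

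In a chart, the same equality holds for functions in $\mathcal M$, with coefficients in such a $K'$, which satisfy $Y_i=F_i\phi Y_i+H_i$ with $F_i^{\pm1},H_i\in\mathcal F$ regular at all the $\varpi^{Q^l}$, $l\ge0$. To see this, let $(e_j)$ be a basis of the separable extension $E/\mathbb F_Q(\varpi)$. Both $(\hat e_j)$ and $(\phi\hat e_j)$ are bases of $\mathcal F/k(u)$. So the $\hat e_j$ and the $\hat e_jY_i$, multiplied by a power of $u$, satisfy an invertible system over $k(u)$. Apply the theorem at $\varpi^{Q^l}$ with $l$ large, and return to $\varpi$ by the equations.

**Proposition 17.** *Suppose that $0\ne L(f,1)\in\mathcal P$, and put $a_j=\theta_j^q$. Then $f$ has a solution $\Pi\ne0$, and $d(f)=1$. In a suitable chart, all the ratios $\Pi(\hat a_i)/\Pi(\hat a_j)$ lie in $\mathcal F$. Moreover, for each non-zero $\beta\in k^\rho$ there are $y\in\mathcal U$ and $R\in\mathcal F$ with*
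$$\sum_j\beta_j\,\frac y\Pi(\hat a_j)=1+\frac R{\Pi(\hat a_1)}.\tag{11}$$

*Proof.* Let $c_\infty x^\delta$ be the leading term of $f$ at infinity, and put $\Pi_0=\prod_{n\ge0}\sigma^n\big(f/(c_\infty x^\delta)\big)$. The only pole of $f$ in the orbit of $\theta_j$ is $\theta_j$, and $\nu(\theta_j)<0$. Hence $\Pi_0$ has a pole at each $\theta_j^{q^{-n}}$, $n\ge0$. In particular it is transcendental over $k(x)$. It is finite and non-zero at $a_j$. For $y\in\mathcal U$ we have
$$y/\Pi_0=h/\Pi_0+c_\infty x^\delta\,\sigma(y/\Pi_0),\qquad h\in k[x].$$
So if $y(a_j)\ne0$, then $y$ also has a pole at all these points.

*Step 1: the relations are affine.* By Proposition 14, some determinant $\det(y_i(a_j))$ with $y_i\in\mathcal U$ is a non-zero element of $\mathcal P$. It lies in the algebraic closure $\mathcal P_0$ of a field generated over $K$ by finitely many products (4), among which we include the $\Pi_0(a_j)$. Choose a chart containing the $\theta_j$ and the points of these products, whose $Q$ is a power of each of theirs. The products become values at $\varpi$ of elements of $\Gamma$.

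Among the $Y_{ij}=y_i(\hat a_j)$, choose a maximal family $\mathcal B$ algebraically independent over $\mathcal E$, beginning with a maximal such family in the column $j=1$. By Fernandes's theorem, the values of $\mathcal B$ at $\varpi$ are algebraically independent over $\mathcal P_0$.

For each other $Y_{ij}$, Lemma 16 gives
$$Y_{ij}+\sum_{\mathcal B}c_{i'j'}Y_{i'j'}=R+P.$$
The $c_{i'j'}$ and $P$ are regular at $\varpi^{Q^l}$ for large $l$. By their equations they are regular at $\varpi$, and hence so is $R$. Write $P=C\,\Pi_0(\hat a_j)$. Then $C^{q-1}\hat a_j^{\,\delta}$ is proportional to its image under $\phi$, so it is constant. Thus $C$ is algebraic and $P(\varpi)\in\mathcal P_0$.

These relations, specialised at $\varpi$, therefore define the Zariski closure $\mathcal A$ of the matrix $(y_i(a_j))$ over $\mathcal P_0$. It is an affine subspace, and the determinant is a non-zero constant on it.

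*Step 2: there is a solution.* The relations for the first column involve only that column, and their coefficients $c_{i'1}$ are constant. No matrix of $\mathcal A$ has zero first column, so one of these relations has a non-zero right-hand side at $\varpi$. This gives $y\in\mathcal U$ with $y(a_1)\ne0$ and $y(\hat a_1)=R+P$.

Identify $x$ with $\hat a_1$. Then $y-C\Pi_0$ is algebraic over $k(x)$, and $C^{q-1}\in kx^{-\delta}$. Since $y$ has infinitely many poles, $C\ne0$. Since $\Pi_0$ is transcendental, no other algebraic function has this property of $C$. So $C$ has no other conjugate over $k((1/x))$, which forces $q-1\mid\delta$.

Now $f\sigma(C\Pi_0)=c_\infty C\Pi_0$. Applying $1-f\sigma$ to $y-C\Pi_0$ shows that $(1-c_\infty)C\Pi_0$ is algebraic, so $c_\infty=1$. Hence $\Pi=x^{-\delta/(q-1)}\Pi_0$ is a solution, and it is not rational.

*Step 3: the identity (11).* For $y\in\mathcal U$, the function $y/\Pi$ takes a single value $[y]_j$ at all the points $\theta_j^{q^n}$, $n\le1$. Say that $i$ and $j$ are equivalent if $\Pi(\hat a_i)/\Pi(\hat a_j)\in\mathcal F$.

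In a relation of Step 1, the functions $c_{i'j'}\Pi(\hat a_{j'})/\Pi(\hat a_j)$ and $P/\Pi(\hat a_j)$ are $\phi$-invariant, hence constant. So the relation has the form
$$\sum_{j'\in J}\frac{y^{(j')}}{\Pi}(\hat a_{j'})=c+\frac R{\Pi(\hat a_j)}.$$
Here $J$ is the class of $j$, $c\in k$, and the $y^{(j')}$ are $k$-linear combinations of the $y_i$. At $u=\varpi^{Q^{-n}}$ with $n$ large, the last term vanishes, while the left-hand side has the same value as at $\varpi$. So the specialised relation is $\sum_{j'\in J}[y^{(j')}]_{j'}=c$.

After division of column $j$ by $\Pi(a_j)$, the space $\mathcal A$ is thus defined over $k$ by these equations. Right multiplication by $\beta\ne0$ maps it to an affine subspace which misses $0$. Hence some equation $\sum_j\beta_j[y]_j=1$ is a $k$-linear combination of the defining equations. For each class $J$ we get a functional identity of the above form, with $y^{(j')}=\beta_{j'}y$, and the constants of these identities add up to $1$.

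Suppose that $i$ and $j$ are not equivalent. Take $\beta_i=1$, $\beta_j=-1$ and the other entries zero. The identity for the class of $i$ says that $y-c\Pi$ is algebraic. It has finitely many poles, so $[y]_l=c$ for all $l$. This contradicts $[y]_i-[y]_j=1$. So there is only one class, and (11) follows. ∎

### 3.4. A symmetry of the poles

**Lemma 18.** *Suppose that $0\ne L(f,1)\in\mathcal P$ and $\rho>1$. Then $\rho$ is a power of $p$. There is $\psi\in\mathbb F_q[x]$ such that $\psi(\theta_1)$ lies in $\mathcal Z$ but not in the orbit of $\theta_1$, and one of the following holds:*

1. *$q=q_0^\rho$, and $\psi$ is conjugate to $x^{q_0}$ by an affine map over $\mathbb F_q$;*
2. *$\psi=x+c$ with $c\in\mathbb F_q^\times$.*

*Proof.* Let $\mathcal S\subset\mathcal G$ be the stabiliser of $\mathcal Z$. By Proposition 17 and Lemma 15, an element of $\mathcal G$ which maps one point of $\mathcal Z$ into $\mathcal Z$ belongs to $\mathcal S$. In particular, $\mathcal S_\infty=\mathcal S\cap\mathcal G_\infty$ is transitive on $\mathcal Z$.

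Let $g\in\mathcal S_\infty$ induce the permutation $j\mapsto gj$ of the $\rho$ orbits. Without changing this permutation, we may assume that $g$ fixes $\mathbb F_Q$ pointwise. Evaluating (11) at $(g\varpi)^{Q^{-n}}$ with $n$ large gives
$$\sum_j\beta_j[y]_{gj}=1=\sum_j\beta_j[y]_j.$$
Taking for $\beta$ an eigenvector of the permutation, we see that its only eigenvalue in $k$ is $1$. So $\mathcal S_\infty$ permutes the orbits through a transitive $p$-group, and $\rho$ is a power of $p$.

The set $\mathcal Z_0=\{a\in\mathcal Z:\iota(a)=\iota(\theta_1)\}$ meets each orbit at most once. We distinguish two cases.

*First case: $\mathcal Z_0=\{\theta_1\}$.* Then $g\theta_1\mapsto\iota(g)$ is a bijection from $\mathcal Z$ onto the group $\iota(\mathcal S)=q_0^{\mathbb Z}$, and $q=q_0^\rho$. Take $g\in\mathcal S$ with $\iota(g)=q_0$. The points $\theta_1$ and $g\theta_1$ have the same stabiliser in $\mathcal G$, so they generate the same perfect field over $\mathbb F_q$. Comparing the values of $\iota$ gives $\mathbb F_q(g\theta_1)=\mathbb F_q(\theta_1^{q_0})$.

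Both generators have absolute value $>1$. Hence $g\theta_1=\psi(\theta_1)$ with $\psi=cx^{q_0}+c'$. Since $g^\rho\theta_1=\theta_1^q$, the $\rho$-th iterate of $\psi$ is $x^q$. So the $q_0$ fixed points of $\psi$ lie in $\mathbb F_q$. Moving two of them to $0$ and $1$ turns $\psi$ into $x^{q_0}$.

*Second case: $\mathcal Z_0$ has several elements.* The $g\in\mathcal S_\infty$ with $\iota(g)=1$ permute $\mathcal Z_0$ through a transitive $p$-group $\Sigma$. They are isometries, because $\mathcal Z_0$ is finite. Put $N_0=\mathbb F_q((1/\theta_1))$. The group $\Sigma$ acts faithfully on $N=N_0(\mathcal Z_0)$.

The extension $N/N_0$ is separable. Every $N_0$-automorphism of the algebraic closure induces an element of $\mathcal S_\infty$ with $\iota=1$. So $N/N_0$ is Galois, and its group is the stabiliser $\Sigma_0$ of $\theta_1$. Choose a chain $\Sigma_0\lhd\Sigma_1\lhd\cdots$ ending at $\Sigma$, with all indices equal to $p$. Let $N_i$ be the fixed field of $\Sigma_i$. Then $N_0/N_i$ is totally ramified, so $N_i=\mathbb F_q((\varpi_i))$ with $|\varpi_i|=|\theta_1|^{-p^i}$.

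An element $g\in\Sigma_{i+1}$ acts on $N_i$ with order dividing $p$. Hence $g\varpi_i\equiv\varpi_i\bmod\varpi_i^2$, and $|gc-c|\le|c\varpi_i|$ for all $c\in N_i$. Apply this to the coefficients of $\mu(X)=\prod_{a\in\Sigma_i\theta_1}(X-a)$:
$$|\mu(g\theta_1)|=|(\mu-g\mu)(g\theta_1)|\le|\theta_1|^{p^i}|\varpi_i|=1.$$
So $g\theta_1$ is at distance $\le1$ from a point of $\Sigma_i\theta_1$. By induction on $i$, the set $\mathcal Z_0$ has diameter $\le1$.

Take $\theta'\in\Sigma_1\theta_1$ different from $\theta_1$. It lies in $N_0$. Put $c=\theta'-\theta_1$. We claim that $|gc|\le1$ for all $g\in\mathcal G$. This is clear if $g\theta_1$ and $g\theta'$ both lie in $\mathbb D$. Otherwise, compose $g$ with an element of $\mathcal G_\infty$ so that it fixes $\theta_1$ or $\theta'$. It then preserves $\mathcal Z_0$, and the claim follows. By transitivity of $\mathcal G$, the element $c$ lies in $\mathbb F_q^{\rm alg}\cap N_0=\mathbb F_q$. ∎

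## 4. Proof of the Theorems

*Proof of Theorem 1.* We have $\Phi=1+\sum_jb_jc_j/(x-\theta_j)$, where $c_j$ is the $j$-th unit row and $b_j$ is the $j$-th column of $\boldsymbol\theta-\boldsymbol t$. In Corollary 12, the coefficient of $z^n$ in the entry $(i,j)$ is then the entry $(i,j)$ of
$$\Phi_{n-1}(\theta_i^q)\big(\Phi(\theta_i^{q^n})-1\big)=\Phi_n(\theta_i^q)-\Phi_{n-1}(\theta_i^q).$$
At $z=1$ the series, together with $\delta_{ij}$, telescopes to $\Pi_{ij}(\theta_i)$. ∎

*Proof of Theorem 2.* Put $N=\prod_{j\ge2}(x-v_j)$ and $D=\prod_j(x-\theta_j)$. The hypothesis gives
$$f=1+\frac{cN}{D}=1+\sum_j\frac{b_j}{x-\theta_j},\qquad b_j=\frac{cN(\theta_j)}{D'(\theta_j)}.$$
The generating series of our sum is $(1-z)^{n-1}L(f,z)$. In Corollary 12, multiply the rows $i\ge2$ by $1-z$. Write $\Pi_i=\prod_{l\ge1}f(\theta_i^{q^l})$.

For $i\ge2$ we have $\theta_i^{q^l}\to v_i$. So the new entry $(i,j)$ converges at $z=1$, with sum $\Pi_ib_j/(v_i-\theta_j)$. The entries of such a row add up to $\Pi_i(f(v_i)-1)=0$. The entries of the first row converge too, and they add up to $\Pi_1$ by telescoping.

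Adding all the other columns to the first, we find that our sum is $\Pi_1\cdots\Pi_n\det\big(b_j/(v_i-\theta_j)\big)_{i,j\ge2}$. It remains to use Cauchy's determinant in the form
$$\det\Big(\frac{N(\theta_j)}{\theta_j-v_i}\Big)_{i,j\ge2}=\prod_{2\le i<j}(v_i-v_j)(\theta_j-\theta_i).\qquad∎$$

*Proof of Theorem 3.* By Lemma 9 we may work with a reduced system, the periods being the $c_jy(\theta_j^q)$. Let $y_1,\dots,y_d$ represent a basis of $\mathcal Y$. By Lemma 13, the forms $\ell_{y_i}$ are independent on $W$. Complete them by forms $\ell'$ to a $k$-rational basis of the dual of $W$. For $W$, take a $k$-rational basis $(v)$ of $V$ followed by the $\epsilon_{j,1}$. Let $\Delta\in k^\times$ be the determinant of the pairing between these two bases.

We have $\ell_{y_i}((1-zT)v)=(1-z)\ell_{y_i}(v)$. In the matrix of $1-zT_z$, divide the first $d$ rows by $1-z$ and multiply the last $\rho$ columns by $1-z$. All the entries remain entire. By Proposition 11 and Lemma 13, the function $(1-z)^{\rho-d}L(\Phi,z)$ is entire, and
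$$(1-z)^{\rho-d}L(\Phi,z)\Big|_{z=1}=\frac1\Delta\det\begin{pmatrix}\ell_{y_i}(v)&c_j\,y_i(\theta_j^q)\\ \ell'(v-Tv)&0\end{pmatrix}.\tag{12}$$
For $d=\rho$ this is the first assertion, with $\lambda=\pm\Delta^{-1}\det(\ell'(v-Tv))$.

In general the matrix has $rM+\rho$ rows, and its first $rM$ columns have their entries in $k$. Row operations over $k$ produce $\rho$ rows which vanish in these columns. The remaining entries of these rows are the periods of $\rho$ elements of $\mathcal Y$, and the determinant factors as stated. ∎

*Proof of Corollary 4.* By Riemann–Roch, there is a separating function $x\in\mathbb F_q(X)$ whose set of poles is $S$. Then $D_S$ is the locus $|x|>1$. The ring $B$ of functions regular outside $S$ is free over $\mathbb F_q[x]$. In a basis of $B$, the operator $\Phi\sigma$ becomes $\Phi'\sigma$, where $\Phi'$ is a matrix over $k(x)$ with no pole in $\mathbb D$. It is invertible because $x$ is separating.

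The Euler factor of $\Phi'$ at $\mathfrak p$ is the inverse of $\det\big(1-z\Phi\sigma\,|\,(k\otimes B/\mathfrak pB)^r\big)$. The operator is nilpotent on the radical, so this is the product of the Euler factors of $\Phi$ above $\mathfrak p$. Thus $L(\Phi',z)=L(\Phi,z)$.

The ring $k((1/x))\otimes_{\mathbb F_q[x]}B$ is the product of the completions above $S$, so the spaces $\mathcal Y$ agree. Finally, $x$ is unramified over every finite $a$ with $|a|>1$, and the points above $a$ lie in distinct orbits. Choose the base points far enough back, as Lemma 7 allows. Formula (6), which also holds on $X$, shows that $\mathfrak t_a(\Phi')$ is the direct sum of the spaces attached to $\Phi$ at the points above $a$. This identifies the period maps, and we apply Theorem 3 to $\Phi'$. ∎

*Proof of Theorem 5.* We first record the effect of three operations on systems of rank one.

(a) Let $f$ and $f'$ be systems with $f=f'\sigma G/G$, where $G$ has no pole in $\mathbb D$. Their Euler factors agree at $\mathfrak p$ unless $G$ vanishes at a root of $\mathfrak p$. In that case $f$ vanishes at some root of $\mathfrak p$, and its Euler factor is $1$. So $L(f,z)/L(f',z)\in K^{\rm alg}[z]$. Also $\rho(f)=\rho(f')$.

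(b) In the covering $x\mapsto x^p-x$, each prime is split or inert. Since $1-Z^p=(1-Z)^p$, we get $L(f(x^p-x),z)=L(f,z)^p$. This operation multiplies $\rho$ by $p$.

(c) Let $q=q_0^m$, with $m$ a power of $p$, and let $f=\prod_{i<m}f_*(x^{q_0^i})$. A prime of degree $n$ over $\mathbb F_{q_0}$, with Euler factor $(1-cz^n)^{-1}$, splits into $e=\gcd(m,n)$ primes, each with Euler factor $(1-c^{m/e}z^{n/e})^{-1}$. So $L(f,z^m)=L(f_*,z)^m$. Each orbit for $q_0$ splits into $m$ orbits, so $\rho(f)=m\rho(f_*)$.

Assume (5). These remarks give $\rho(f)=m\deg\wp$ and $L(f,1)\in K^{\rm alg}L(f_*,1)^{\rho(f)}$. The solution of $f_*$ gives a non-rational solution of $f$, so $d(f)=1$. The period of $f_*$ is an algebraic multiple of a product (4). By Theorem 3, $L(f,1)\in\mathcal P$.

For the converse we use induction on $\rho$. Call a divisor $D$ on $\mathbb D\cap K^{\rm alg}$ *admissible* if $\mathrm{div}f+D-\sigma^*D\ge0$ on $\mathbb D$. Zero is admissible, and so is the supremum of two admissible divisors. Their degrees are bounded above, because $\deg\sigma^*D=q\deg D$. So there is a largest admissible divisor, and it is effective. By (a) we may assume that it is zero. By Lemma 9 we may also assume that $f$ is as in Section 3.

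Proposition 17 gives a solution $\Pi$, and settles the case $\rho=1$. Let $\rho>1$, and take $\psi$ from Lemma 18, with $\psi(\theta_1)$ in the orbit of $\theta_2$, say. We show that
$$B=(\Pi\circ\psi)/\Pi\quad\text{belongs to }K^{\rm alg}(x).$$
Take $y$ as in (11) for $\beta=(1,-1,0,\dots,0)$, so that $[y]_1-[y]_2=1$. By (11) and the equations of $y$ and $\Pi$, the function $y/\Pi-(y/\Pi)\circ\psi$ is algebraic over $K^{\rm alg}(x,\Pi)$.

Now use the chart $E=\mathbb F_q(\theta_1)$, $\varpi=1/\theta_1$, in which $x=1/u$, $\phi=\sigma$ and $\mathcal F=K^{\rm alg}(x)$. The functions $y$ and $y\circ\psi$ are algebraically dependent over $\mathcal E$, and if one of them is algebraic over $\mathcal E$, so is the other. If $y$ were algebraic over $\mathcal E$, Lemma 16 would give $y=R+c\Pi$ with $R$ rational, whence $[y]_1=[y]_2$. So the two functions form a minimal dependent family. Lemma 16 then gives a rational $c_2\ne0$ with $c_2\,(f\circ\psi)=f\sigma c_2$. This means that $c_2B$ is $\sigma$-invariant, so $B$ is rational.

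The function $f\circ\psi=fB/\sigma B$ has no pole in $\mathbb D$. So the divisor of $B$ on $\mathbb D$ is admissible, and $B$ has no zero in $\mathbb D$.

In case 1 of Lemma 18, make an affine change of variable so that $\psi=x^{q_0}$. Then $f_*=1/B$ is a system relative to $\mathbb F_{q_0}$ with solution $\Pi$, and $f=\prod_{i<\rho}f_*(x^{q_0^i})$. By (c), $\rho(f_*)=1$, which proves (5).

In case 2, we have $\prod_{j\in\mathbb F_p}B(x+jc)=1$, so $B$ has no pole in $\mathbb D$ either. By Hilbert's Theorem 90, $B=G/(G\circ\psi)$ for a rational $G$. The divisor of $G$ on $\mathbb D$ is $\psi$-invariant. Dividing $G$ by an invariant function, we make this divisor zero. Since $G\Pi$ is invariant,
$$fG/\sigma G=f'\big((x/c)^p-x/c\big)$$
for a system $f'$. By (b), $\rho(f')=\rho/p$ and $L(f',1)^p=L(f,1)$. The induction hypothesis applies to $f'$ and gives (5) for $f$. ∎

*Proof of Corollary 6.* The Euler product converges at $z=1$, so the sum is not zero. We have $\rho(f)=n$. The leading term of $f$ is $(-x)^\delta$, with $\delta=s-\sum_j\alpha_j$, so $d(f)=1$ exactly when $q-1\mid\delta$. By Theorem 5, membership in $\mathcal P$ forces $d(f)=1$ and forces $n$ to be a power of $p$, hence $n=1$. Conversely, if $n=1$ and $q-1\mid\delta$, then (5) holds with $f_*=f$. ∎
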